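\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\title{Rigid DG Modules and Idempotent Adeles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{conv}[equation]{Convention}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ga}{\Gamma}
\newcommand{\RG}{\mathrm{R}\Gamma}
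\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\iso}{\xrightarrow{\simeq}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\begin{abstract}
Let $A$ be a commutative DG ring, cohomologically essentially of finite type
over a noetherian ring $\K$ of finite Krull dimension. Yekutieli proved, for
regular $\K$, that a rigid dualizing DG $A$-module is unique up to a unique
rigid isomorphism. We consider all rigid DG modules whose Tor-amplitude over
$\K$ is bounded below. They need not be dualizing, and their cohomology modules
need not be finite. We prove:
\begin{itemize}
\item The rigidifying isomorphism of such a DG module is unique up to a unique
rigid isomorphism exactly when its Bass numbers are finite.
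\item Those with finite Bass numbers are classified by idempotent $1$-cocycles
in the Beilinson adeles of $\HH^0(A)$.
\item Yekutieli's three conjectures on rigid DG modules hold, including the
case where $\HH(A)$ is unbounded.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Our DG rings are nonpositive and strongly commutative, as in Yekutieli's paper
\cite{Ye1}, whose notation we use. Thus $\bar{A} = \HH^0(A)$, and
$\D^+_{\mathrm{f}}(A)$ consists of the DG modules with bounded below and
degreewise finite cohomology. We fix a noetherian ring $\K$ of finite Krull
dimension, and a DG $\K$-ring $A$ such that $\bar{A}$ is essentially of finite
type over $\K$ and every $\HH^i(A)$ is a finite $\bar{A}$-module. For regular
$\K$ these are the {\em tractable} DG rings of \cite{Ye1}. We write
$X := \Spec \bar{A}$.

The {\em square} of $M \in \D(A)$ is
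\[ \Sq_{A/\K}(M) := \RHom_{\tilde{A} \ot_\K \tilde{A}}(A, M \Lot_\K M) , \]
where $\tilde{A}$ is a K-flat DG ring resolution of $A$ over $\K$; see
\cite{Ye2}. A {\em rigid DG module} is a pair $(M, \rho)$, where
$\rho : M \iso \Sq_{A/\K}(M)$ is an isomorphism, called a {\em rigidifying
isomorphism}. A morphism $\phi : M \to M'$ is {\em rigid} if
$\Sq_{A/\K}(\phi) \circ \rho = \rho' \circ \phi$.

For regular $\K$, any two rigid dualizing DG modules are related by a unique
rigid isomorphism \cite[Theorem 0.11]{Ye1}. This extends work of Van den Bergh
\cite{VdB} and Yekutieli--Zhang \cite{YZ}. Yekutieli conjectured that a rigid
dualizing DG module exists, that it transforms as expected under finite and
smooth homomorphisms, and that a rigid object of $\D^+_{\mathrm{f}}(A)$ which is
nonzero on each connected component of $X$ is dualizing
\cite[Conjectures 0.12, 9.8 and 0.13]{Ye1}.

The closest results we know of concern a Gorenstein $\K$, with $A$ of finite
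flat dimension over it. When $A$ is a ring, Avramov, Iyengar and Lipman
\cite[Theorem 4]{AIL} classified the rigid objects of
$\D^{\mathrm{b}}_{\mathrm{f}}(A)$ of finite flat dimension over $\K$. Shaul
\cite{Sh2} proved existence, uniqueness and functoriality of rigid dualizing DG
modules when $\HH(A)$ is bounded. For recent treatments of the ring case see
\cite{OSY} and \cite{BBST}. All these results are about objects with finite
cohomology modules. We drop that condition, and find that the rigid dualizing DG
module belongs to a much larger family, which can be described completely.

Call $M \in \D(A)$ {\em flat-bounded} if there is an integer $c$ such that
$M \Lot_\K V \in \D^{\geq c}(\K)$ for every $V \in \D^{\geq 0}(\K)$. This is the
one-sided form of the finite flat dimension condition that is part of the
definition of rigidity in \cite{YZ} and \cite{Sh2}. {\em For regular $\K$ it
just says that $M \in \D^+(A)$.} The {\em Bass numbers} of $M$ are the
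dimensions of the vector spaces $\HH^i \RHom_{A_\p}(\ka(\p), M_\p)$, where
$\ka(\p)$ is the residue field of $\p \in X$. They are finite if
$M \in \D^+_{\mathrm{f}}(A)$. Interchanging the two tensor factors gives an
involution $\sigma_M$ of $\Sq_{A/\K}(M)$.

Our first result, proved in Section \ref{sec:idem}, determines how far
uniqueness extends.

\begin{thm} \label{thm:A}
Let $M \in \D(A)$ be flat-bounded, and assume it admits a rigidifying
isomorphism. The following four conditions are equivalent.
\begin{enumerate}
\item[(i)] The Bass numbers of $M$ are finite.
\item[(ii)] For any rigidifying isomorphisms $\rho$ and $\rho'$ of $M$, there is
a unique rigid isomorphism $(M, \rho) \cong (M, \rho')$.
\item[(iii)] For every rigidifying isomorphism $\rho$ of $M$, the identity is
the only rigid automorphism of $(M, \rho)$.
\item[(iv)] The involution $\sigma_M$ is the identity.
\end{enumerate}
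\end{thm}

To list these DG modules we need adeles. For an $\bar{A}$-module $W$, let
$\La_\p W$ be the $\p$-adic completion of $W_\p$, and let
$\la W := \prod_{\p \in X} \La_\p W$. The rings $\Ad^m := \la^{m+1} \bar{A}$ form
the cosimplicial ring of Beilinson adeles of $X$; see \cite{Be}. An
{\em idempotent cocycle} is an element $e \in \Ad^1$ satisfying
\begin{equation} \label{eqn:cocycle}
e^2 = e \quad \text{and} \quad e_{01} \, e_{12} = e_{02} ,
\end{equation}
where the $e_{ab}$ are the three cofaces of $e$ in $\Ad^2$. The image of $e$ in
$\Ad^0$ is the characteristic function of a subset of $X$, called the
{\em support} of $e$.

Up to quasi-isomorphism, $A$ is a complex of finite free modules over a
localization $P$ of $\K[t_1, \ldots, t_n]$. Let $R := \Hom_P(A, P[n])$ be the
relative dualizing DG module, and let $X^\circ$ be the set of $\p \in X$ for
which the local cohomology $\RG_\p(R_\p)$ is flat-bounded. We have $X^\circ = X$
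if $\K$ is regular, or if $A$ has finite flat dimension over $\K$
(Proposition \ref{prop:locus}). Our main theorem is proved in Section
\ref{sec:adeles}.

\begin{thm} \label{thm:B}
The isomorphism classes of flat-bounded rigid DG $A$-modules with finite Bass
numbers are in bijection with the idempotent cocycles whose support lies in
$X^\circ$. The DG module corresponding to $e$ is $C(e) \ot_P R$, for an explicit
bounded complex $C(e)$ of flat $P$-modules.
\end{thm}

So for a tractable DG ring the list depends only on $\bar{A}$. If $\bar{A}$ is a
one-dimensional local domain with $b$ analytic branches, it has $3 + 2^b$ members
(Example \ref{exa:curve}). In Section \ref{sec:dual} we locate the familiar
objects in the list.

\begin{thm} \label{thm:C}
Let $(M, \rho)$ be a flat-bounded rigid DG $A$-module.
\begin{enumerate}
\item If $M \in \D^+_{\mathrm{f}}(A)$, then $M$ is isomorphic to the direct
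summand of $R$ given by an open-closed subset of $X$ contained in $X^\circ$.
\item If $A \to \RHom_A(M, M)$ is an isomorphism, then $M \cong \RG_S R$ for a
specialization-closed subset $S \subseteq X$. If moreover $\bar{A}$ is of finite
type over a field, then $M \cong R$.
\end{enumerate}
\end{thm}

\begin{cor} \label{cor:D}
Conjectures \textup{0.12}, \textup{0.13} and \textup{9.8} of \cite{Ye1} are true.
\end{cor}

Example \ref{exa:sharp} shows that flat-boundedness cannot be omitted from
Theorems \ref{thm:B} and \ref{thm:C}. We do not treat base rings of infinite
Krull dimension.

Several ideas are borrowed. Turning rigidity into an equation
$F \cong F \Lot_A F$ is the route suggested in \cite[Remark 9.9]{Ye1}, based on
Shaul's work \cite{Sh1}. We carry it out with a Foxby-type equivalence (cf.\
\cite{AF}) in place of duality. Bass series are used to study rigidity in
\cite{AIL}. Objects isomorphic to their tensor squares are the weak idempotents
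of \cite{BD}; see also \cite{FL}. Perfect complexes were described by adelic
descent data in \cite{Gr}, and $C(e)$ is a twist of the adelic \v{C}ech complex
of \cite{Be} and \cite{NY}. Our idempotents need not have a unit or a counit, and
their transition functions need not be invertible, so their uniqueness requires a
separate argument.

\section{Squaring and Change of Rings} \label{sec:sq}

A DG ring $B$ is {\em pseudo-noetherian} if $\bar{B}$ is noetherian and each
$\HH^i(B)$ is finite over it. A homomorphism $f : B \to C$ between such DG rings
is {\em pseudo-finite} if $\bar{B} \to \bar{C}$ is finite. We write
$f^\flat := \RHom_B(C, -)$ for the right adjoint of restriction.
Flat-boundedness over a DG ring $C$ is defined as in the Introduction, and if
$C$ is not named then $C = \K$. Flat-bounded objects are closed under shifts,
cones and derived tensor products. A bounded below K-flat complex of
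$\K$-modules is flat-bounded.

\begin{lem} \label{lem:eval}
Let $C \to B$ be a DG ring homomorphism with $B$ pseudo-noetherian. Let
$L \in \D^-_{\mathrm{f}}(B)$ and $M \in \D^+(B)$.
\begin{enumerate}
\item If $N \in \D(C)$ is flat-bounded over $C$, then the evaluation morphism
\[ \mathrm{ev}_N : \RHom_B(L, M) \Lot_C N \to \RHom_B(L, M \Lot_C N) \]
is an isomorphism.
\item $\RHom_B(L, -)$ commutes with direct sums that lie in $\D^+(B)$.
\item Suppose $C$ is a noetherian local ring with residue field $k$, and both
$M$ and $\RHom_B(L, M)$ are flat-bounded over $C$. Then $\mathrm{ev}_k$ is an
isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1), (2) These are clear for finite semi-free $L$. By
\cite[Proposition 1.19]{Ye1}, for each $j$ there is a triangle
$L' \to L \to L'' \to L'[1]$ with $L'$ finite semi-free and
$L'' \in \D^{\leq -j}(B)$. The source and target of the morphism for $L''$ lie in
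$\D^{\geq j - c}$, with $c$ independent of $j$. Now let $j$ grow.

\medskip \noindent
(3) Put $V := \RHom_C(k, C)$. By (1), $Y \Lot_C V \cong \RHom_C(k, Y)$ for every
flat-bounded $Y$. Taking $Y = M$ and $Y = \RHom_B(L, M)$ identifies
$\mathrm{ev}_V$ with the isomorphism
\[ \RHom_C(k, \RHom_B(L, M)) \cong \RHom_B(L, \RHom_C(k, M)) . \]
Since $V$ is a nonzero object of $\D(k)$, a shift of $k$ is a direct summand of
it.
\end{proof}

\begin{lem} \label{lem:kun}
For $i = 1, 2$ let $f_i : B_i \to C_i$ be a pseudo-finite homomorphism of DG
$\K$-rings, and let $N_i \in \D^+(B_i)$. Assume $B_2$ and $C_2$ are K-flat over
$\K$, and $f_2^\flat N_2$ is flat-bounded. Assume also that $N_1$ is flat-bounded
or $f_2 = \id$. Then the morphism
\[ f_1^\flat N_1 \Lot_\K f_2^\flat N_2 \to
(f_1 \ot f_2)^\flat (N_1 \Lot_\K N_2) \]
in $\D(C_1 \ot_\K C_2)$, adjoint to the tensor product of the counits, is an
isomorphism.
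\end{lem}

\begin{proof}
In $\D(\K)$ it is the composition
\[ \begin{aligned}
\RHom_{B_1}(C_1, N_1) \Lot_\K f_2^\flat N_2
& \to \RHom_{B_1}(C_1, N_1 \Lot_\K f_2^\flat N_2) \\
& \to \RHom_{B_1} \bigl( C_1, \RHom_{B_2}(C_2, N_1 \Lot_\K N_2) \bigr) .
\end{aligned} \]
Apply Lemma \ref{lem:eval}(1).
\end{proof}

If $B$ is K-flat over $\K$, put $B^\en := B \ot_\K B$, with multiplication
$\mu : B^\en \to B$. Then $\Sq_{B/\K}(M) = \mu^\flat(M \Lot_\K M)$. Since $\mu$ is
invariant under the flip of $B^\en$, the symmetry of $M \Lot_\K M$ induces an
involution $\sigma_M$ of $\Sq_{B/\K}(M)$, natural in $M$.

\begin{conv} \label{conv:model}
From now on $P := A^0$ is a localization of $\K[t_1, \ldots, t_n]$, and each
$A^i$ is a finite free $P$-module. We view $X$ as a closed subset of $\Spec P$.
Heights of primes are measured in $P$, and $h := \dim P$. We put
$R := \Hom_P(A, P[n]) \in \D^+_{\mathrm{f}}(A)$.
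\end{conv}

There is no loss of generality. The proof of \cite[Lemma 7.8]{Ye1} connects $A$
to such a DG ring by quasi-isomorphisms over $\K$, and these respect squaring
\cite[Section 2]{Sh2}. The kernel of $P^\en \to P$ is generated by the regular
sequence $t_i \ot 1 - 1 \ot t_i$, so
\begin{equation} \label{eqn:P}
\Sq_{P/\K}(P[n]) = \RHom_{P^\en}(P, P^\en[2n]) \cong P[n] .
\end{equation}

\begin{lem} \label{lem:change}
The following isomorphisms exist, and they commute with the involutions
$\sigma$.
\begin{enumerate}
\item $f^\flat \Sq_{B/\K}(M) \cong \Sq_{C/\K}(f^\flat M)$, when $f : B \to C$ is
a pseudo-finite homomorphism of K-flat DG $\K$-rings, and $M$ and $f^\flat M$ are
flat-bounded.
\item $\Sq_{A/\K}(M)_\p \cong \Sq_{A_\p/\K'}(M_\p)$, when $M$ is flat-bounded,
$\p \in X$, and $\K'$ is the local ring of $\K$ at the image of $\p$.
\item $k \Lot_\K \Sq_{A/\K}(M) \cong \Sq_{(k \ot_\K A)/k}(k \Lot_\K M)$, when $\K$
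is local with residue field $k$, and $M$ and $\Sq_{A/\K}(M)$ are flat-bounded.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) use $f \circ \mu = \mu \circ (f \ot f)$ and Lemma \ref{lem:kun}. In (2)
and (3) the morphism is adjoint to the base change of the counit
$\Sq_{A/\K}(M) \to M \Lot_\K M$. It is invertible by Lemma \ref{lem:eval}, with
$B = A^\en$ and $L = A$. For (2) take $C = A^\en$ and $N = (A_\p)^\en$ in item (1)
of that lemma, and for (3) take $C = \K$ in item (3). All three morphisms are
defined symmetrically in the two tensor factors.
\end{proof}

\section{Local Structure of Rigid DG Modules} \label{sec:local}

For $\p \in \Spec P$ let $\Ga_\p P$ be the stable Koszul complex of $P_\p$ on a
system of parameters. It consists of flat $P$-modules in degrees $0, \ldots, h$.
Let $L_i P$ be the cone of $\RG_{\{\hgt > i\}} P \to P$. For $N \in \D(A)$ put
$\Ga_\p N := \Ga_\p P \ot_P N$ and $L_i N := L_i P \Lot_P N$. Note that
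$\Ga_\p N = 0$ for $\p \notin X$. We use the following standard facts; see
\cite[Chapter IV]{RD} and \cite{BIK}.
\begin{enumerate}
\item[($\Ga$1)] The functors $\Ga_\p$ and $L_i$ commute with $\Lot_A$. We have
$\Ga_\p \Ga_\p \cong \Ga_\p$, and $\Ga_\p \Ga_\q = 0$ for $\p \neq \q$. The functor
$\Ga_\p L_i$ is $\Ga_\p$ if $\hgt \p \leq i$, and zero otherwise.
\item[($\Ga$2)] $L_{-1} = 0$, $L_h = \id$, and there are natural triangles
\[ \bigoplus\nolimits_{\hgt \p = i} \Ga_\p N \to L_i N \to L_{i-1} N
\xrightarrow{\delta_N} \bigoplus\nolimits_{\hgt \p = i} \Ga_\p N[1] . \]
In particular the functors $\Ga_\p$ jointly detect isomorphisms.
\item[($\Ga$3)] $\Ga_\p N = 0$ iff the tensor product of $N_\p$ with the Koszul
complex on generators of $\p$ is acyclic. If $N$ has finite cohomology modules,
then by Nakayama's Lemma this means $N_\p = 0$.
\end{enumerate}

\begin{lem} \label{lem:ghost}
A composition $g_h \circ \cdots \circ g_0$ of morphisms in $\D(A)$, each killed by
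all the functors $\Ga_\p$, is zero.
\end{lem}

\begin{proof}
We show that $L_i(g_i \circ \cdots \circ g_0) = 0$ by induction. Let
$g := g_{i-1} \circ \cdots \circ g_0$, with target $N$. As $L_{i-1}(g) = 0$, the
morphism $L_i(g)$ factors through $\bigoplus_{\hgt \p = i} \Ga_\p N \to L_i N$. By
naturality, $L_i(g_i)$ kills the latter morphism.
\end{proof}

\begin{prop} \label{prop:local}
Let $(M, \rho)$ be a flat-bounded rigid DG $A$-module. Assume that its Bass
numbers are finite, or that $\sigma_M = \id$. Then for every $\p \in X$, either
$\Ga_\p M = 0$, or $\Ga_\p M \cong \Ga_\p R$ and $\p \in X^\circ$.
\end{prop}

\begin{proof}
Since $\Ga_\p M$ is flat-bounded, an isomorphism $\Ga_\p M \cong \Ga_\p R$ forces
$\p \in X^\circ$. By Lemma \ref{lem:change}(2) we may assume that
$(\K, \m, k) \to (P, \p, \ka)$ is a local homomorphism. Then $P_k := k \ot_\K P$ is
a regular local ring. Put $d := n - \dim P_k$.

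\medskip \noindent
Step 1. For flat-bounded $N \in \D(A)$ define
\[ \Psi(N) := \RHom_{k \ot_\K A}(\ka, k \Lot_\K N) \in \D^+(\ka) . \]
Let $V \in \D^+(\K)$. Lemma \ref{lem:kun}, for $\K \to k$ and $\id_A$, gives
\[ \RHom_A(k \ot_\K A, V \Lot_\K N) \cong \RHom_\K(k, V) \ot_k (k \Lot_\K N) . \]
Adjunction and Lemma \ref{lem:eval}(2) now yield
\begin{equation} \label{eqn:bass}
\RHom_A(\ka, V \Lot_\K N) \cong \RHom_\K(k, V) \ot_k \Psi(N) .
\end{equation}
The case $V = \K$ shows that if $M$ has finite Bass numbers, then each
$\HH^i \Psi(M)$ is finite dimensional.

\medskip \noindent
Step 2. We show that $\Psi(M)$ is $0$ or $\ka[d]$. Apply Lemma
\ref{lem:change}(1) over the field $k$ to $P_k \to \ka$. With (\ref{eqn:P}) this
gives $\Sq_{\ka/k}(\ka[d]) \cong \ka[d]$. Write
$\Psi(M) = \bigoplus_{j \in J} \ka[d - m_j]$, where the integers $m_j$ are bounded
below. By Lemmas \ref{lem:change} and \ref{lem:eval}(2),
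\[ \Psi(M) \cong \Psi(\Sq_{A/\K} M) \cong \Sq_{\ka/k}(\Psi M) \cong
\bigoplus_{(j, j') \in J^2} \ka[d - m_j - m_{j'}] , \]
and $\Psi(\sigma_M)$ interchanges the summands indexed by $(j, j')$ and $(j', j)$.
So $\sigma_M = \id$ implies $|J| \leq 1$. Under either hypothesis, therefore,
$\beta := \sum_j t^{m_j}$ is a well-defined element of the domain $\Z((t))$. It
satisfies $\beta = \beta^2$, so it is $0$ or $1$.

\medskip \noindent
Step 3. Let $E$ and $E_P$ be the injective hulls of the residue fields of $\K$
and $P$, and put $T := \RG_\m \RHom_\K(E, -)$. Let $N \in \D(A)$ be flat-bounded
with $\p$-torsion cohomology. We claim that $N = 0$ if $\Psi(N) = 0$, and that
\begin{equation} \label{eqn:T}
N \cong T \bigl( \Hom_P(A, E_P)[d] \bigr) \quad \text{if } \Psi(N) \cong \ka[d] .
\end{equation}

Put $N' := E \Lot_\K N \in \D^+(A)$. Applying $\RHom_\K(k, -)$ to the unit
$N \to \RHom_\K(E, N')$ gives
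\[ \RHom_\K(k, N) \to \RHom_\K(k \Lot_\K E, E \Lot_\K N) . \]
Both $k$ and $k \Lot_\K E$ are in $\D^-_{\mathrm{f}}(\K)$. By Lemma
\ref{lem:eval}(1), this morphism is the tensor product of $N$ with the
isomorphism $\RHom_\K(k, \K) \to \RHom_\K(k, \widehat{\K})$. Hence the unit becomes
invertible under $\RG_\m$, and $N \cong T(N')$.

By (\ref{eqn:bass}) we have $\RHom_A(\ka, N') \cong \Psi(N)$. If $Y \in \D^+(A)$ is
nonzero and has $\p$-torsion cohomology, then the lowest cohomology module of
$\RHom_A(\ka, Y)$ is the socle of the lowest cohomology module of $Y$, and is
nonzero. This settles the case $\Psi(N) = 0$. If $\Psi(N) \cong \ka[d]$, then the
lowest cohomology of $N'$ is in degree $-d$ and has simple socle, so it embeds in
$E_P$. As $E_P$ is injective, the embedding comes from a morphism $N' \to E_P[d]$
in $\D(P)$. The adjoint morphism $N' \to \Hom_P(A, E_P)[d]$ is injective on
$\HH^{-d}$, so $\RHom_A(\ka, -)$ sends it to an automorphism of $\ka[d]$. Its cone
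is zero by the remark on socles. This proves (\ref{eqn:T}).

\medskip \noindent
Step 4. Since $\Psi(\Ga_\p M) \cong \Psi(M)$, Steps 2 and 3 show that $\Ga_\p M$ is
zero or is given by (\ref{eqn:T}). Step 3 also applies with $P$ in place of $A$
and $N = \Ga_\p P[n]$, and gives $\Ga_\p P[n] \cong T(E_P[d])$. Apply
$\RHom_P(A, -)$, which commutes with $T$ and $\Ga_\p$ on $\D^+(P)$ by adjunction
and Lemma \ref{lem:eval}(1). We find that $\Ga_\p R$ is given by (\ref{eqn:T}) as
well.
\end{proof}

\section{Idempotent DG Modules} \label{sec:idem}

For a $P$-module $W$ let $\La_\p W$ be the $\p$-adic completion of $W_\p$. If $W$
is flat then so is $\La_\p W$, and $N \ot_P \La_\p W \cong \La_\p(N \ot_P W)$ for
finite $N$; see \cite[Section 2]{NY}. Put $\widehat{A}_\p := A \ot_P \La_\p P$.

\begin{lem} \label{lem:complete}
Let $W$ be a flat $P$-module and $Y := A \ot_P \La_\p W$. Then
$\Ga_\p W \to \Ga_\p \La_\p W$ is a quasi-isomorphism, and
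\[ \Ga_\p : \Hom_{\D(A)}(N, Y) \to \Hom_{\D(A)}(\Ga_\p N, \Ga_\p Y) \]
is bijective for every $N \in \D(A)$.
\end{lem}

\begin{proof}
The map of flat modules $W_\p \to \La_\p W$ is bijective modulo $\p$. Hence it is
a quasi-isomorphism after tensoring with a Koszul complex, and ($\Ga$3) applies.
The terms of $Y$ are $\p$-adically complete $P_\p$-modules. So $Y$ is derived
complete, that is, $Y \cong \RHom_{P_\p}(\Ga_\p P, Y)$; see \cite{PSY}. By
adjunction,
\[ \Hom(N, Y) \cong \Hom(N_\p, Y) \cong \Hom(\Ga_\p N, Y) \cong
\Hom(\Ga_\p N, \Ga_\p Y) . \qedhere \]
\end{proof}

\begin{dfn}
A DG module $F \in \D(A)$ is {\em thin} if each $\Ga_\p F$ is isomorphic to $0$ or
$\Ga_\p A$. Its {\em support} is the set of $\p$ with $\Ga_\p F \neq 0$. An
{\em idempotent DG module} is a pair $(F, \rho)$ with
$\rho : F \iso F \Lot_A F$.
\end{dfn}

\begin{lem} \label{lem:formal}
Let $(F, \rho)$ be a thin idempotent DG module.
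\begin{enumerate}
\item The symmetry of $F \Lot_A F$ is the identity, and
$\rho \ot 1_F = 1_F \ot \rho$.
\item For every $\rho' : F \iso F \Lot_A F$ there is a unique automorphism $\phi$
of $F$ with $(\phi \ot \phi) \rho = \rho' \phi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:complete}, the endomorphism ring of
$\Ga_\p A \cong \Ga_\p \widehat{A}_\p$ is the commutative ring
$\HH^0(\widehat{A}_\p)$. By Lemma \ref{lem:ghost} the kernel of
$\operatorname{End}(F) \to \prod_\p \operatorname{End}(\Ga_\p F)$ is a nilpotent
ideal. So the group $\operatorname{Aut}(F)$ is solvable. The alternating group on
eight letters is perfect, and therefore acts trivially on $F^{\ot 8} \cong F$. The
symmetry of $F^{\ot 4} \ot F^{\ot 4}$ is an even permutation, so it is the
identity. Since $F^{\ot 4} \cong F$, the same holds for $F \ot F$. Thus all
permutations act trivially on $F^{\ot 3}$, and naturality of the symmetry gives
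$\rho \ot 1 = 1 \ot \rho$. Likewise $\phi \ot 1 = 1 \ot \phi$ for every
endomorphism $\phi$ of $F$.

\medskip \noindent
(2) Define an endomorphism $\theta$ of the group $\operatorname{Aut}(F)$ by
$\theta(\phi) := \rho^{-1}(\phi \ot 1)\rho$. Then $\theta(\theta(\phi))$ is the
conjugate of $\phi \ot 1 \ot 1$ by $(\rho \ot 1)\rho = (1 \ot \rho)\rho$, so it
equals $\theta(\phi)$. Write $\rho' = \rho u$. The equation to be solved is
$\theta(\phi)^2 = u \phi$. Applying $\theta$ gives $\theta(\phi) = \theta(u)$, and
hence $\phi = u^{-1} \theta(u)^2$. This element is indeed a solution.
\end{proof}

We now relate idempotent DG modules to rigid ones. Let $\mathsf{W}$ be the class
of bounded complexes $W$ of projective $P$-modules such that $\ka(\p) \ot_P W$ is
acyclic for all $\p \in X \setminus X^\circ$.

\begin{lem} \label{lem:kproj}
For $W \in \mathsf{W}$, the complex $R \ot_P W$ is K-projective over $P$.
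\end{lem}

\begin{proof}
Let $Z$ be the cone of a semi-free resolution $Q \to R$ over $P$. It is a complex
of free modules. If $\p \notin X$, then $A_\p$, $R_\p$ and $Q_\p$ are contractible,
so $\ka(\p) \ot_P Z$ is acyclic.

Suppose $\p \in X^\circ$, and localize as in the proof of Proposition
\ref{prop:local}. Both $\Ga_\p P[n]$ and $\RHom_P(A, \Ga_\p P[n]) = \Ga_\p R$ are
flat-bounded, so Lemma \ref{lem:eval}(3) says that
$P_k \ot_P \Ga_\p P \ot_P Z$ is acyclic. Tensor this with the Koszul complex on a
regular system of parameters of $P_k$. Since $- \ot_P Z$ preserves
quasi-isomorphisms of bounded complexes, $\ka(\p) \ot_P Z$ is acyclic here too.

Thus $Y := Z \ot_P W$ becomes acyclic over every residue field of $P$. Suppose
$(P/\p) \ot_P Y$ is not acyclic for some ideal $\p$, and choose $\p$ maximal with
this property. A prime filtration of $P/\p$ shows that $\p$ is prime. By
maximality, elements outside $\p$ act invertibly on $\HH((P/\p) \ot_P Y)$. So this
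module equals $\HH(\ka(\p) \ot_P Y) = 0$, a contradiction. It follows that
$N \ot_P Y$ is acyclic for every $P$-module $N$. A complex of projective modules
with this property is contractible \cite[Theorem 8.6]{Ne}. So $R \ot_P W$ is
homotopy equivalent to $Q \ot_P W$.
\end{proof}

Let $\mathsf{F} \subseteq \D(A)$ be the strictly full triangulated subcategory
generated by the objects $A \ot_P W$ with $W \in \mathsf{W}$. Flat $P$-modules
have projective dimension at most $h$; see \cite{RG} or \cite[Section 4]{NY}.
Hence $\mathsf{F}$ is closed under $\Lot_A$ and under each $\Ga_\p$, and by
($\Ga$2) it contains all thin DG modules with support in $X^\circ$.

\begin{prop} \label{prop:equiv}
Consider the functor $G(F) := F \Lot_A R$.
\begin{enumerate}
\item On $\mathsf{F}$ it is fully faithful, and its values are flat-bounded.
\item There is an isomorphism $\Sq_{A/\K}(G(F)) \cong G(F \Lot_A F)$, natural in
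$F \in \mathsf{F}$.
\item If $F$ is thin with support in $X^\circ$, then $G(F)$ has finite Bass
numbers. Every $M$ as in Proposition \textup{\ref{prop:local}} is isomorphic to
$G(F)$ for such an $F$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) It suffices to consider generators. Let $W, W' \in \mathsf{W}$. The complex
$R \ot_P W$ is bounded below and K-flat over $\K$, so it is flat-bounded. Since
the $A^i$ are finite free, $R \ot_P W' = \Hom_P(A, W'[n])$ and
$\Hom_P(R, W'[n]) = A \ot_P W'$. By adjunction and Lemma \ref{lem:kproj},
\[ \RHom_A(R \ot_P W, R \ot_P W') \cong \Hom_P(R \ot_P W, W'[n]) \cong
\Hom_P(W, A \ot_P W') . \]
The last complex is $\RHom_A(A \ot_P W, A \ot_P W')$, and this isomorphism is
inverse to the morphism induced by $G$.

\medskip \noindent
(2) Put $R^\en := R \ot_\K R = \Hom_{P^\en}(A^\en, P^\en[2n])$. Adjunction and
(\ref{eqn:P}) give $\mu^\flat R^\en \cong R$. The morphism $R \Lot_\K R \to R^\en$
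induces a natural morphism
\[ G(F) \Lot_\K G(F') \to (F \Lot_\K F') \Lot_{A^\en} R^\en . \]
By Lemma \ref{lem:kproj} it is invertible on generators, hence for all
$F, F' \in \mathsf{F}$. Similarly $F \Lot_\K F'$ is flat-bounded over $A^\en$. So
Lemma \ref{lem:eval}(1) gives
\[ \Sq_{A/\K}(G(F)) \cong (F \Lot_\K F) \Lot_{A^\en} \mu^\flat R^\en \cong
(F \Lot_A F) \Lot_A R . \]

\medskip \noindent
(3) The Bass numbers of $G(F)$ at $\p$ depend only on $\Ga_\p G(F)$. So they are
zero, or equal to those of $R \in \D^+_{\mathrm{f}}(A)$. For $M$ as in Proposition
\ref{prop:local}, item (1) and ($\Ga$2) show that $M \cong G(F)$ for some
$F \in \mathsf{F}$. Then $G(\Ga_\p F) \cong \Ga_\p M$, and full faithfulness implies
that $F$ is thin with support in $X^\circ$.
\end{proof}

By items (1) and (2), the rigidifying isomorphisms of $G(F)$ correspond to the
isomorphisms $F \iso F \Lot_A F$, and rigid morphisms correspond to morphisms
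compatible with these.

\begin{proof}[Proof of Theorem \textup{\ref{thm:A}}]
(i) $\Rightarrow$ (ii) follows from Proposition \ref{prop:equiv} and Lemma
\ref{lem:formal}(2). The implication (ii) $\Rightarrow$ (iii) is trivial, and
(iv) $\Rightarrow$ (i) follows from Proposition \ref{prop:equiv}(3).

\medskip \noindent
(iii) $\Rightarrow$ (iv): Write $\Sq := \Sq_{A/\K}$ and $N := \Sq(M)$, and choose
$\rho : M \iso N$. Both $M \Lot_\K M$ and $N$ are flat-bounded. So Lemma
\ref{lem:kun}, with $f_1 = f_2 = \mu$, identifies $\Sq(N)$ with
$\RHom_{A^{\ot 4}}(A, M^{\ot 4})$, the tensor powers being derived and over $\K$.
The symmetric group on four letters acts on this object, with
$\Sq(\sigma_M) = (12)(34)$ and $\sigma_N = (13)(24)$. Define
$\rho' := (23) \circ \Sq(\rho) : N \iso \Sq(N)$. By naturality of $\sigma$,
\[ \rho' \sigma_M = (23)(13)(24) \Sq(\rho) = (12)(34)(23) \Sq(\rho) =
\Sq(\sigma_M) \rho' . \]
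So $\sigma_M$ is a rigid automorphism of $(N, \rho')$. As $N \cong M$, it is the
identity.
\end{proof}

\section{Adelic Cocycles} \label{sec:adeles}

For a $P$-module $W$ put $\la W := \prod_{\p \in X} \La_\p W$, and let $\la_i W$ be
the product of the factors with $\hgt \p = i$. These functors preserve flatness.
The functor $\la$ is a monad, whose multiplication has the components
$\La_\p \la W \to \La_\p \La_\p W = \La_\p W$. So the rings $\la^{m+1} P$ form a
cosimplicial ring, and $\bar{A} \ot_P \la^{m+1} P = \Ad^m$. We number the copies of
$\la$ from left to right by $0, \ldots, m$. For $x$ in cosimplicial degree $0$ and
$e$ in degree $1$, we write $x_a$ and $e_{ab}$ for their images under the maps
given by the vertex $a$ and the edge $(a, b)$.

Let $e$ be an idempotent cocycle, with image $s \in \Ad^0$. Applying the two
codegeneracies to (\ref{eqn:cocycle}) gives $s_0 e = e = e s_1$. The rings
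$\la^{m+1} P$ and $\Ad^m$ are products of $\p$-adically complete rings with the
same reductions modulo $\p$, so they have the same idempotents. We may therefore
view $e$ as an idempotent cocycle in $\la^2 P$.

The Koszul complex on generators of $\p$ commutes with products, and it is
acyclic on $\La_\q W$ when $\p \not\subseteq \q$. With ($\Ga$3) and Lemma
\ref{lem:complete}, this shows that for flat $W$ and $\p \in X$,
\begin{equation} \label{eqn:height}
\Ga_\p \la_i W = 0 \ \text{ if } \hgt \p > i , \qquad
\Ga_\p W \iso \Ga_\p \la_i W \iso \Ga_\p \La_\p W \ \text{ if } \hgt \p = i .
\end{equation}
Reducing modulo powers of $\p$ shows in the same way that $\la_j \la_i W = 0$ for
$j > i$, and $\la_i \la_i W = \la_i W$.

Let $(F, \rho)$ be a thin idempotent DG module with support $S$. If $B$ is a
commutative monoid in $\D(A)$, with multiplication $m$, then $\Hom_{\D(A)}(F, B)$
has the {\em convolution product} $x * y := m (x \ot y) \rho$. It is commutative
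and associative by Lemma \ref{lem:formal}(1).

\begin{lem} \label{lem:frame}
Let $W$ be a flat commutative $P$-ring and $Y := A \ot_P \La_\p W$. If
$\p \notin S$, then $\Hom_{\D(A)}(F, Y) = 0$. If $\p \in S$, then\textup{:}
\begin{enumerate}
\item There is a unique $\ep^\p : F \to \widehat{A}_\p$ such that
$\ep^\p * \ep^\p = \ep^\p$ and $\Ga_\p(\ep^\p)$ is invertible.
\item If $x : F \to \widehat{A}_\p$ and $\Ga_\p(x)$ is invertible, then the image of
$x$ is a basis of the $\HH^0(Y)$-module $\Hom_{\D(A)}(F, Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:complete}. Let $\p \in S$. By the
same lemma, the morphisms $x$ in (2) correspond to the isomorphisms
$\Ga_\p F \cong \Ga_\p A$. Each of these gives a linear bijection
\[ \Hom(F, Y) \cong \Hom(\Ga_\p A, \Ga_\p Y) \cong \Hom(A, Y) = \HH^0(Y) \]
that sends the image of $x$ to $1$. This proves (2), and shows that such $x$ exist
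and differ by units of $\HH^0(\widehat{A}_\p)$. The multiplication of
$\widehat{A}_\p$ becomes invertible under $\Ga_\p$, so $x * x = u x$ for a unit $u$.
The only idempotent unit multiple of $x$ is $u^{-1} x$.
\end{proof}

Put $\ep^\p := 0$ for $\p \notin S$. The functor $A \ot_P -$ commutes with products
of modules, so the $\ep^\p$ assemble into $\ep : F \to A \ot_P \la P$. Let
$s \in \Ad^0$ be the characteristic function of $S$. By Lemma \ref{lem:frame}, with
$W = \la^m P$, the map
\[ s_0 \Ad^m \to \Hom_{\D(A)}(F, A \ot_P \la^{m+1} P) , \quad a \mapsto a \, \ep_0 , \]
is bijective. It carries multiplication to convolution.

\begin{dfn}
The {\em cocycle} of $(F, \rho)$ is the unique $e \in s_0 \Ad^1$ such that
$\ep_1 = e \, \ep_0$.
\end{dfn}

Since $\ep_1$ is idempotent, so is $e$. The equalities
$e_{02} \ep_0 = \ep_2 = e_{12} \ep_1 = e_{12} e_{01} \ep_0$ show that $e$ satisfies
(\ref{eqn:cocycle}). Applying the codegeneracy to $\ep_1 = e \, \ep_0$ shows that
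the support of $e$ is $S$.

\begin{thm} \label{thm:adelic}
Passing to the cocycle is a bijection from the isomorphism classes of thin
idempotent DG $A$-modules to the idempotent cocycles.
\end{thm}

\begin{proof}
Step 1. We prove injectivity. Suppose $F$ and $F'$ have the same cocycle $e$, with
support $S$. We show by induction on $i$ that $L_i F \cong L_i F'$ in $\D(A)$. These
are thin idempotent DG modules, so by Lemma \ref{lem:formal}(2) such an isomorphism
can then be chosen to respect the idempotent structures. The case $i = -1$ is
trivial. For $i \geq 0$, identify $L_{i-1} F$ and $L_{i-1} F'$ with a single
idempotent DG module $U$.

Put $B := A \ot_P \la_i P$, and let $\ep^i : F \to B$ be the corresponding component
of $\ep$. By (\ref{eqn:height}), it identifies $\bigoplus_{\hgt \q = i} \Ga_\q F$ with
the part of $\bigoplus_{\hgt \q = i} \Ga_\q B$ indexed by $S$. Under this
identification, naturality of the triangle in ($\Ga$2) gives
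\[ \delta_F = \delta_B \circ y , \quad \text{where } \
y := L_{i-1}(\ep^i) : U \to L_{i-1} B . \]
In the same way $\delta_{F'} = \delta_B \circ y'$. It suffices to prove that $y = y'$.

We first check that $\Ga_\p(y) = \Ga_\p(y')$ for all $\p \in X$. We may assume that
$\hgt \p < i$, since otherwise $\Ga_\p U = 0$. By Lemma \ref{lem:complete},
$\ep^\p$ factors uniquely through $F \to U$. The resulting morphism
$\ep^\p_U : U \to \widehat{A}_\p$ is the one attached to $U$ by Lemma
\ref{lem:frame}(1), so it is the same for $F'$. Likewise the homomorphism
$B \to A \ot_P \La_\p \la_i P$ factors uniquely through a morphism
$v : L_{i-1} B \to A \ot_P \La_\p \la_i P$, and $\Ga_\p(v)$ is invertible. Let $a$ be
the component of $e$ in $\La_\p \la_i \bar{A}$. The definition of the cocycle gives
$v y = a \, \ep^\p_U = v y'$. Hence $\Ga_\p(y) = \Ga_\p(y')$.

Now $y$ and $y'$ are idempotents in the commutative associative convolution ring
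$\Hom_{\D(A)}(U, L_{i-1} B)$. So $x := y - y'$ satisfies $x * x * x = x$, and $x$
equals its $r$-th convolution power for every odd $r$. That power factors through
$x^{\ot r}$, which is a composition of $r$ morphisms of the form
$1 \ot \cdots \ot x \ot \cdots \ot 1$. Each of them is killed by all the $\Ga_\p$.
Taking $r > h$, Lemma \ref{lem:ghost} gives $x = 0$.

\medskip \noindent
Step 2. Given an idempotent cocycle $e \in \la^2 P$ with support $S$, we construct
the complex $C(e)$. For a nonempty subset $I = \{ i_0 < \cdots < i_m \}$ of
$\{ 0, \ldots, h \}$ put $\la_I := \la_{i_0} \cdots \la_{i_m} P$. An inclusion
$I \subseteq J$ gives a ring homomorphism $\la_I \to \la_J$. For $i \leq j$ let
$e^{ij} \in \la_i \la_j P = \la_{\{i, j\}}$ be the component of $e$. Then
$e^{ij} e^{jl} = e^{il}$ in $\la_{\{i, j, l\}}$ for $i \leq j \leq l$.

Define $C_I := e^{ii} \la_I$, where $i = \max I$. For $I \subseteq J$ with
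$j = \max J$, define $C_I \to C_J$ by $x \mapsto x \, e^{ij}$. These maps are
multiplicative because $e$ is idempotent, and they are compatible with composition
because $e$ is a cocycle. Let $C = C(e)$ be the associated \v{C}ech complex:
\[ C^m := \bigoplus_{|I| = m + 1} C_I , \qquad
(\mathrm{d} x)_I := \sum_a (-1)^a \, x_{I \setminus \{ i_a \}} |_I . \]
It is a bounded complex of flat $P$-modules. The Alexander--Whitney formula defines
a homomorphism of complexes $\cup : C \ot_P C \to C$. The projection
$\pi : C \to C^0 \subseteq \la P$ is a multiplicative homomorphism of complexes.

\medskip \noindent
Step 3. Let $\p \in X$ have height $i$. We claim that $\Ga_\p$ kills the kernel of
the projection $C \to C_{\{i\}}$. Filter this kernel by the cardinality of
$I \setminus \{ i \}$. The graded pieces are sums of shifts of the two-term
complexes $C_J \to C_{J \cup \{i\}}$, with $J$ nonempty and $i \notin J$. If
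$\min J < i$, then $\Ga_\p$ kills both terms by (\ref{eqn:height}). If $\min J > i$,
the complex is $C_J \to \la_i C_J$, and (\ref{eqn:height}) applies again. This
proves the claim.

It follows that $\Ga_\p C = 0$ for $\p \in X \setminus S$, and that $\pi$ induces
$\Ga_\p C \cong \Ga_\p \La_\p P$ for $\p \in S$. So $F := A \ot_P C$ is thin with
support $S$. As $\pi$ is multiplicative, $\cup : F \Lot_A F \to F$ becomes invertible
under every $\Ga_\p$. Thus it is invertible; let $\rho$ be its inverse. Then
$1 \ot \pi$ is a convolution idempotent, so it equals $\ep$ by Lemma
\ref{lem:frame}(1).

Finally, consider the component of $\pi_1 - e \, \pi_0 : C \to \la^2 P$ in
$\la_i \la_j P$. It sends $x \in C^0$ to $x_{\{j\}} - e^{ij} x_{\{i\}}$. This is zero
for $i = j$, and is $(\mathrm{d} x)_{\{i, j\}}$ for $i < j$. So $\pi_1 - e \, \pi_0$ is
null-homotopic, and the cocycle of $(F, \rho)$ is $e$.
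\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:B}}]
By Proposition \ref{prop:equiv}, the functor $G$ identifies the rigid DG modules
in question with the thin idempotent DG modules supported in $X^\circ$. Apply
Theorem \ref{thm:adelic}, noting that $G(A \ot_P C(e)) \cong C(e) \ot_P R$.
\end{proof}

\section{Dualizing DG Modules} \label{sec:dual}

\begin{prop} \label{prop:locus}
If $\K$ is regular, then $X^\circ = X$. If $\HH(A)$ is bounded, then $X^\circ$ is the
set of $\p \in X$ such that $A_\p$ has finite flat dimension over $\K$.
\end{prop}

\begin{proof}
The first assertion holds because $\Ga_\p R \in \D^+(A)$. For the second, localize as
in Proposition \ref{prop:local}. Since $P$ is flat over $\K$ and $P_k$ is regular,
$A$ has finite flat dimension over $\K$ iff $\HH(\ka \ot_P A)$ is bounded, iff $A$ is
perfect over $P$. In that case $R$ is perfect over $P$, and $\p \in X^\circ$.

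Conversely let $\p \in X^\circ$. Applying Lemma \ref{lem:kproj} to a projective
resolution of $\Ga_\p P$, we get $N \Lot_P R \cong \Hom_P(A, N)[n]$ for every
$\p$-torsion module $N$. For $N = E_P$ this has bounded cohomology. So the cohomology
of
\[ \ka \Lot_P E_P \Lot_P R \cong (\ka \Lot_P E_P) \ot_\ka \Hom_P(A, \ka)[n] \]
is bounded above. As $\ka \Lot_P E_P \neq 0$, it follows that $\HH(\ka \ot_P A)$ is
bounded.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:C}}]
In case (1) the Bass numbers of $M$ are finite. In case (2), condition (iii) of
Theorem \ref{thm:A} holds by \cite[Theorem 9.4]{Ye1}. So in both cases
$M \cong G(F)$, where $(F, \rho)$ is a thin idempotent DG module with cocycle $e$ and
support $S \subseteq X^\circ$. Note that $R_\p \neq 0$ for all $\p \in X$, because
$\RHom_{P_\p}(\ka(\p), P_\p) \neq 0$. Also, for $\p \subseteq \q$ in $X$ the ring
$\La_\p \La_\q \bar{A}$ is nonzero, by faithful flatness of completion. Let
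$e^{\p\q}$ be the image of $e$ in $\La_\p \La_\q P$.

\medskip \noindent
(1) By ($\Ga$3), $S$ is the set of $\p$ with $M_\p \neq 0$, so it is closed under
specialization. Let $\q \in S$. The morphism $\ep^\q \ot 1 : M \to \widehat{A}_\q \ot_A R$
extends to a morphism $\widehat{A}_\q \ot_A M \to \widehat{A}_\q \ot_A R$ in
$\D^+_{\mathrm{f}}(\widehat{A}_\q)$. This becomes invertible under $\Ga_\q$, so it is
invertible by Nakayama's Lemma, as in ($\Ga$3).

Take $\p \subseteq \q$ in $X$ and put $O := \La_\p \La_\q P$. By the previous
paragraph, the image of $\HH(\ep^\q \ot 1)$ generates the $O$-module
$O \ot_P \HH(R)$. Since $\ep^\q = e^{\p\q} \ep^\p$ over $O$, this module is killed by
$1 - e^{\p\q}$. Some $\HH^i(R)_\p$ has $\ka(\p)$ as a quotient, so $1 - e^{\p\q}$ kills
$O / \p O$. Hence $e^{\p\q} = 1$, and in particular $\p \in S$. Thus $S$ is also closed
under generization, and therefore it is open-closed.

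We have shown that $e$ and $s_0$ have the same image in every $\La_\p \La_\q P$. An
idempotent of $\La_\p \la P$ is determined by its image in $\ka(\p) \ot_P \la P$. This
ring embeds in $\prod_\q \ka(\p) \ot_P \La_\q P$, since each $\La_\q P / \p \La_\q P$ is
torsion-free over $P / \p$. So $e = s_0$. The same reasoning applies to the direct
summand $A_S$ of $A$ in $\D(A)$ given by $S$, which is thin and idempotent. By
Theorem \ref{thm:adelic}, $F \cong A_S$.

\medskip \noindent
(2) By Proposition \ref{prop:equiv}(1), $A \to \RHom_A(F, F)$ is an isomorphism. So
$\Hom(F, A) \cong \Hom(F \Lot_A F, F)$, and $\rho^{-1} = \eta \ot 1_F$ for some
$\eta : F \to A$. For $\p \in S$ it follows that $\Ga_\p(\eta)$ is invertible. If
$\q \supseteq \p$, then by Lemma \ref{lem:frame}(2) the image of $\eta$ in
$\Hom(F, A \ot_P \La_\p \La_\q P)$ is nonzero. It factors through $\widehat{A}_\q$, so
$\q \in S$. Thus $S$ is specialization-closed. By ($\Ga$2), $\eta$ identifies $F$ with
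$\RG_S A$, and $M \cong \RG_S R$.

Let $Y$ be the cone of $\eta$. We have $\RHom_A(F, A) \cong \RHom_A(F, F) \cong A$, and
hence $\RHom_A(Y, A) = 0$. The DG module $Y$ has finite projective dimension because
$F \in \mathsf{F}$. The way-out theorem \cite[Theorem 2.11]{Ye1} then gives
$\RHom_A(Y, \bar{A}) = 0$. If $\p \in X \setminus S$, then
$\ka(\p) \Lot_A Y \cong \ka(\p)$, and adjunction yields
$\RHom_{\bar{A}}(\ka(\p), \bar{A}) = 0$. By Nakamura's theorem \cite{Na} this complex is
nonzero for every $\p$ when $\bar{A}$ is of finite type over a field. So $S = X$ in
that case.
\end{proof}

Here is the explicit form of Corollary \ref{cor:D}.

\begin{cor}
Assume $\K$ is regular.
\begin{enumerate}
\item $A$ has a rigid dualizing DG module $R_A$, namely $R$.
\item A rigid DG module in $\D^+_{\mathrm{f}}(A)$ that is nonzero on each connected
component of $X$ is isomorphic to $R_A$, by a unique rigid isomorphism.
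\item If $A \to B$ is pseudo-finite, then $R_B \cong \RHom_A(B, R_A)$.
\item Suppose $\bar{A} \to \bar{B}$ is essentially smooth of relative dimension $r$,
and $\HH(A) \ot_{\bar{A}} \bar{B} \to \HH(B)$ is bijective. Let $\Omega$ be the tilting DG
$B$-module lifting $\Omega^r_{\bar{B}/\bar{A}}[r]$. Then $R_B \cong \Omega \Lot_A R_A$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The DG module $R$ is dualizing by \cite[Proposition 7.5]{Ye1}. Since $X^\circ = X$,
Proposition \ref{prop:equiv}(2) with $F = A$ shows that it is rigid.

\medskip \noindent
(2) Combine Theorems \ref{thm:C}(1) and \ref{thm:A}.

\medskip \noindent
(3) Choose compatible resolutions of $A$ and $B$ that are K-flat over $\K$. Then
$\RHom_A(B, R_A)$ is rigid by Lemma \ref{lem:change}(1), and dualizing by
\cite[Proposition 7.5]{Ye1}.

\medskip \noindent
(4) As $\HH(B)$ is flat over $\HH(A)$, we have
$\HH(B \Lot_A Y) \cong \bar{B} \ot_{\bar{A}} \HH(Y)$ for all $Y \in \D(A)$. So $B$ is
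flat-bounded over $A$, and $B \Lot_A \bar{A} \cong \bar{B}$. By
\cite[Corollary 6.8]{Ye1}, $\Omega$ is flat-bounded over $B$, and
$N := \Omega \Lot_A R_A$ is in $\D^+_{\mathrm{f}}(B)$. Lemma \ref{lem:eval}(1) and item
(3) give
\[ \RHom_B(\bar{B}, N) \cong \Omega^r_{\bar{B}/\bar{A}}[r] \ot_{\bar{A}} R_{\bar{A}}
\cong R_{\bar{B}} \]
in $\D(\bar{B})$. The last isomorphism is the known case of (4) for rings; see
\cite{YZ} and \cite{OSY}. By \cite[Proposition 7.2]{Ye1} we can write
$N \cong \RHom_B(L, R_B)$ with $L \in \D^-_{\mathrm{f}}(B)$. Then
$\RHom_{\bar{B}}(\bar{B} \Lot_B L, R_{\bar{B}}) \cong R_{\bar{B}}$, so
$\bar{B} \Lot_B L \cong \bar{B}$. By \cite[Proposition 3.3]{Ye1} this implies $L \cong B$,
and hence $N \cong R_B$.
\end{proof}

We finish with examples.

\begin{exa} \label{exa:curve}
Let $\K$ be regular, and let $\bar{A}$ be a one-dimensional local domain whose
completion has $b$ minimal primes. Denote the fraction field of $\bar{A}$ by $Q$ and its
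completion by $O$. Then $\Ad^1 = Q \times O \times (Q \ot_{\bar{A}} O)$, and the last
factor is a product of $b$ local rings. Each of the three proper subsets of $X$ is the
support of exactly one idempotent cocycle. Those with support $X$ correspond to the
$2^b$ idempotents of $Q \ot_{\bar{A}} O$. They give $2^b$ nonisomorphic rigid DG modules
with the same Bass numbers, only one of which is dualizing.
\end{exa}

\begin{exa}
Let $A = \K = \Z$. For every set $T$ of prime numbers, the complex
\[ \Z[\, p^{-1} : p \in T \,] \ \oplus \ \bigoplus\nolimits_{p \in T} (\Q_p / \Z_p)[-1] \]
is rigid and has the same Bass numbers as $\Z$. Its cocycle is the finite adele that is
$0$ at the primes in $T$ and $1$ at the others. A free abelian group of countably
infinite rank is also rigid, but it fails the conditions of Theorem \ref{thm:A}.
\end{exa}

\begin{exa} \label{exa:sharp}
Let $\K$ be a field and $A := \K[z]$, with $z$ of degree $-2$ and zero differential.
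Over $A^\en$, the DG module $A$ is the cone of
$z \ot 1 - 1 \ot z : A^\en[2] \to A^\en$, so $\Sq_{A/\K}(A) \cong A[-3]$. Thus $A[3]$ is
rigid, and its cohomology modules and Bass numbers are finite. It is not bounded below,
so it is not dualizing and does not appear in our list.

Over a singular base, bounded cohomology does not suffice either. Let
$\K := \Q[x]/(x^2)$ and $A := \Q$. Then $A \Lot_\K A$ is the free commutative DG ring
$\Q[y, z]$, with $y$ and $z$ of degrees $-1$ and $-2$, and zero differential. Hence
$\Sq_{A/\K}(A) \cong A[-2]$. So $A[2]$ is rigid, although $X^\circ$ is empty.
\end{exa}

\begin{thebibliography}{BBST}

\bibitem[AF]{AF} L.L. Avramov and H.-B. Foxby, Ring homomorphisms and finite
Gorenstein dimension, Proc. London Math. Soc. 75 (1997).

\bibitem[AIL]{AIL} L.L. Avramov, S.B. Iyengar and J. Lipman, Reflexivity and rigidity
for complexes, I: Commutative rings, Algebra Number Theory 4 (2010), arXiv:0904.4695.

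\bibitem[BBST]{BBST} B. Bhatt, M. Blickle, K. Schwede and K. Tucker, $F$-finite schemes
have a dualizing complex, arXiv:2604.20005.

\bibitem[BD]{BD} M. Boyarchenko and V. Drinfeld, Character sheaves on unipotent groups
in positive characteristic: foundations, Selecta Math. 20 (2014).

\bibitem[Be]{Be} A.A. Beilinson, Residues and adeles, Funct. Anal. Appl. 14 (1980).

\bibitem[BIK]{BIK} D. Benson, S.B. Iyengar and H. Krause, Local cohomology and support
for triangulated categories, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[FL]{FL} M. Fiore and T. Leinster, An abstract characterization of Thompson's
group $F$, Semigroup Forum 80 (2010).

\bibitem[Gr]{Gr} M. Groechenig, Adelic descent theory, Compos. Math. 153 (2017),
arXiv:1511.06271.

\bibitem[Na]{Na} T. Nakamura, Cosupports and minimal pure-injective resolutions of
affine rings, arXiv:1801.04476.

\bibitem[Ne]{Ne} A. Neeman, The homotopy category of flat modules, and Grothendieck
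duality, Invent. Math. 174 (2008).

\bibitem[NY]{NY} T. Nakamura and Y. Yoshino, Localization functors and cosupport in
derived categories of commutative Noetherian rings, arXiv:1710.08625.

\bibitem[OSY]{OSY} M. Ornaghi, S. Singh and A. Yekutieli, Rigid dualizing complexes over
commutative rings and their functorial properties, arXiv:2402.07150.

\bibitem[PSY]{PSY} M. Porta, L. Shaul and A. Yekutieli, On the homology of completion
and torsion, Algebr. Represent. Theory 17 (2014).

\bibitem[RD]{RD} R. Hartshorne, Residues and Duality, Lecture Notes in Math. 20,
Springer, 1966.

\bibitem[RG]{RG} M. Raynaud and L. Gruson, Crit\`eres de platitude et de projectivit\'e,
Invent. Math. 13 (1971).

\bibitem[Sh1]{Sh1} L. Shaul, Relations between derived Hochschild functors via twisting,
arXiv:1401.6678.

\bibitem[Sh2]{Sh2} L. Shaul, The twisted inverse image pseudofunctor over commutative DG
rings and perfect base change, Adv. Math. 320 (2017), arXiv:1510.05583.

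\bibitem[VdB]{VdB} M. Van den Bergh, Existence theorems for dualizing complexes over
non-commutative graded and filtered rings, J. Algebra 195 (1997).

\bibitem[Ye1]{Ye1} A. Yekutieli, Duality and tilting for commutative DG rings,
arXiv:1312.6411, version of 22 March 2016.

\bibitem[Ye2]{Ye2} A. Yekutieli, The squaring operation for commutative DG rings,
J. Algebra 449 (2016), arXiv:1412.4229.

\bibitem[YZ]{YZ} A. Yekutieli and J.J. Zhang, Rigid dualizing complexes over commutative
rings, Algebr. Represent. Theory 12 (2009), arXiv:math/0601654.

\end{thebibliography}

\end{document}
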